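\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\newenvironment{prf}{\begin{trivlist}\item[\emph{Proof.}]}{\hfill$\Box$\end{trivlist}}
\newenvironment{rem}{\begin{trivlist}\item[\emph{Remarks.}]}{\end{trivlist}}
\def\DDD{\hfill$\Diamond$}
\def\QED{\hfill$\Box$}
\def\ssN{^{(N)}}
\def\PP{\mathrm{P}}
\def\EE{\mathrm{E}}

\title{A sharp condition for the infinite particle limit\\ of the stochastic ranking process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}ABSTRACT\end{center}
We consider a queue of $N$ particles, each of which jumps to the top at its own rate, which depends on position and time. The joint empirical distribution of rate and position is known to have a deterministic limit when the rates have uniformly bounded spatial derivatives and finite mean. We determine how much spatial regularity is needed. For rates of finite mean, a concave modulus of continuity $\omega$ guarantees the limit if and only if $\int_0 dr/\sqrt{r\,\omega(r)}=\infty$. This is strictly weaker than Osgood's condition. When it fails, a system with only two rate functions can stay random in the limit. We also find the exact condition for rates with Pareto tails of infinite mean, and for rates with arbitrary tails. For Lipschitz rates we prove an error bound of the optimal order $N^{-1/2}$.

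\bigskip\noindent\textit{MSC2020 Subject Classifications:} 60K35, 82C22, 45D05

\section{Introduction.}

\subsection{Definitions.}

Fix $T>0$, and let $W$ be the set of non-negative continuous functions on $[0,1]\times[0,T]$. All supremum norms are denoted by $\|\cdot\|$, and $W$ carries the corresponding metric. We write $\chi_A$ for the indicator of $A$.

An \emph{initial configuration} of $N$ particles consists of jump rates $w_1,\dots,w_N\in W$ and of positions $y_1,\dots,y_N$ forming a permutation of $0,\frac1N,\dots,\frac{N-1}N$. Let $\nu_1,\dots,\nu_N$ be independent Poisson random measures on $[0,\infty)\times(0,T]$ with Lebesgue intensity. All these data may depend on $N$ in an arbitrary way.

The \emph{stochastic ranking process} $(Y_1(t),\dots,Y_N(t))$ starts from $Y_i(0)=y_i$. If $\nu_i$ has a point $(\xi,t)$ with
\[ \xi<w_i(Y_i(t-),t), \]
then at time $t$ particle $i$ jumps to the top position $0$, and the particles that were ahead of it move back by $1/N$. There is no other motion. Our object is the empirical distribution on $W\times[0,1]$,
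\[ \mu\ssN_t=\frac1N\sum_{i=1}^N\delta_{(w_i,Y_i(t))}. \]

Define the \emph{label} $\ell_i(t)$ to be the time of the last jump of particle $i$ in $(0,t]$, or $-y_i$ if there is none. Labels are non-decreasing in time, and the queue is always sorted by decreasing label. Thus, if we put $D=[-1,T]\times[0,T]$ and
\[ \theta\ssN(\gamma,t)=\frac1N\sum_{j=1}^N\chi_{\ell_j(t)>\gamma},\qquad(\gamma,t)\in D, \]
then
\begin{equation}\label{e:pos}
Y_i(t)=\theta\ssN(\ell_i(t),t).
\end{equation}

\subsection{Motivation.}

K.~Hattori and T.~Hattori \cite{HH} studied this version of the move-to-front rule, with constant rates, as a model of the sales ranks of an online bookstore. They proved that $\mu\ssN_t$ converges in probability to an explicit deterministic distribution. Hariya et al.\ \cite{H6} proved almost sure convergence for time dependent intensities, and Nagahata \cite{N1,N2} found the limit and the fluctuations of tagged particles. In these works different particles jump independently.

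Independence is lost when the rank of a book influences its sales. Hattori and Kusuoka \cite{HK} treated position dependent $C^1$ rates, with $w$ and $\partial w/\partial y$ uniformly bounded and with initial data converging in total variation. The strongest result that we know of is due to T.~Hattori \cite{H19}, building on \cite{H17}. It gives almost sure convergence, uniformly in $t$, under the following hypotheses: the rates are $C^1$ with $\sup_w\|\partial w/\partial y\|<\infty$; the mean of $\|w\|$ under the limit distribution is finite and is the limit of the empirical means; and $\mu\ssN_0$ converges weakly at a polynomial speed.

The process makes sense for all continuous rates, and it is natural to ask whether the limit always exists. We show that it does not, and we locate the threshold.

\begin{thm}[see Theorems \ref{t:main} and \ref{t:sharp}]
Let $\omega$ be a concave modulus of continuity. Consider weakly convergent initial configurations whose rates have spatial modulus at most a constant times $\omega$. Put $b=1$ if $\|w\|$ is required to have finite mean under the limit distribution, $b\in(0,1)$ if it is required to have a tail $O(u^{-b})$, and $b=0$ if nothing is required. A deterministic infinite particle limit exists for all such configurations if and only if
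\begin{equation}\label{e:crit}
\int_0^1\frac{dr}{\bigl(r^b\,\omega(r)\bigr)^{1/(1+b)}}=\infty .
\end{equation}
\DDD\end{thm}

For example, if $\omega(r)=r\log^p(1/r)$ near $0$, the condition is $p\le1+b$. No H\"older exponent below $1$ is sufficient.

For $b=0$, (\ref{e:crit}) is Osgood's uniqueness condition for ordinary differential equations. The gain for $b>0$ comes from the order of the queue. A particle is moved only by particles behind it, so an error can propagate only forward in time \emph{and} forward in label, and it has to be integrated in both variables before it grows. This leads to a Volterra inequality with kernel $x^b$. The counterexamples show that the queue can amplify errors as fast as this inequality allows.

Several ingredients come from earlier work. The description of the limit by a self-consistent flow, and the comparison with independent particles driven by a given flow, are due to T.~Hattori \cite{H17,H19}. Schauder's theorem is applied in \cite{H17} to the equation for the flow, for rates of bounded oscillation. The integral in (\ref{e:crit}) is the one that governs uniqueness for scalar Volterra equations in the work of Gripenberg \cite{G} and Mydlarczyk \cite{M}; we prove the part that we need. Section~\ref{s:rate} follows the usual coupling method for propagation of chaos \cite{S}.

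Section~\ref{s:res} contains the precise statements. We prove convergence in Section~\ref{s:main}, sharpness in Section~\ref{s:sharp}, and the error bound in Section~\ref{s:rate}.

\section{Main results.}\label{s:res}

\subsection{Assumptions on initial configuration.}

We assume that
\begin{equation}\label{e:init}
\mu\ssN_0\to\mu_0\quad\mbox{weakly on }W\times[0,1].
\end{equation}
The second marginal of $\mu_0$ is then the Lebesgue measure. We denote the first by $\lambda$.

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)>0$ for $r>0$. Given a modulus, put
\[ L(w)=\sup_{t}\sup_{y\ne y'}\frac{|w(y,t)-w(y',t)|}{\omega(|y-y'|)}\in[0,\infty]. \]
Our second assumption is that, for some $b\in[0,1]$ and $K\ge1$,
\begin{equation}\label{e:tail}
\int_W L(w)\,\min\{1,\,x(1+\|w\|)\}\,\lambda(dw)\le Kx^b,\qquad x>0 .
\end{equation}

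\begin{rem}
\begin{enumerate}
\item For $b=0$, (\ref{e:tail}) says that $\int L\,d\lambda<\infty$. For $b=1$ it says that $\int L(w)(1+\|w\|)\,\lambda(dw)<\infty$. For $0<b<1$ it holds if $L$ is bounded and $\lambda(\|w\|>u)=O(u^{-b})$, because
$\int\min\{1,x\|w\|\}\,d\lambda=x\int_0^{1/x}\lambda(\|w\|>u)\,du$.
\item Condition (\ref{e:tail}) concerns only the limit $\lambda$. The rates of the finite systems need only be continuous. \DDD
\end{enumerate}
\end{rem}

\subsection{Main theorems.}

Let $\Theta$ be the set of continuous functions $\theta:D\to[0,1]$, which we call \emph{flows}. Given a flow $\theta$, a point $(w,y)\in W\times[0,1]$, and a Poisson random measure $\nu$ as above, define the label $\ell^\theta$ of the \emph{$\theta$-driven particle} as follows. It starts at $-y$, it is reset to $t$ at each point $(\xi,t)$ of $\nu$ with
\[ \xi<w\bigl(\theta(\ell^\theta(t-),t),t\bigr), \]
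and it is otherwise constant. We write $\PP_{w,y}$ when $(w,y)$ is fixed. Otherwise $(w,y)$ has law $\mu_0$ and is independent of $\nu$. The equation for the limit is
\begin{equation}\label{e:fp}
\theta(\gamma,t)=\PP[\,\ell^\theta(t)>\gamma\,],\qquad(\gamma,t)\in D .
\end{equation}
For a solution $\theta\in\Theta$, let $\mu_t$ be the law of $(w,\theta(\ell^\theta(t),t))$. For a Borel function $g:W\to[0,1]$, we measure the distance from the particle system to this solution by
\[ R\ssN_g=\|\theta\ssN-\theta\|+\sup_{t\in[0,T]}\sup_{z\in[0,1]}\left|\int_{W\times[0,z)}g(w)\,(\mu\ssN_t-\mu_t)(dw,dy)\right| . \]

\begin{thm}\label{t:main}
Assume (\ref{e:init}), and assume (\ref{e:crit}) and (\ref{e:tail}) for some modulus $\omega$ and some $b\in[0,1]$. Then (\ref{e:fp}) has exactly one solution in $\Theta$. For each continuous $g:W\to[0,1]$ we have $R\ssN_g\to0$ almost surely. For each bounded continuous $f:W\times[0,1]\to\mathbb R$,
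\begin{equation}\label{e:conv}
\lim_{N\to\infty}\sup_{t\in[0,T]}\left|\frac1N\sum_if(w_i,Y_i(t))-\int f\,d\mu_t\right|=0,\quad\mbox{almost surely.}
\end{equation}
\DDD\end{thm}

\begin{thm}\label{t:sharp}
Let $\omega$ be a modulus and $b\in[0,1]$, and suppose that the integral in (\ref{e:crit}) is finite. Then there are initial configurations which satisfy (\ref{e:init}) and (\ref{e:tail}), have $L(w_i)$ uniformly bounded, and behave as follows.
\begin{enumerate}
\item[(i)] If $b=1$, there is an example with two rate functions, both independent of time, such that for each $t\in(0,T]$ no subsequence of $\mu\ssN_t$ converges in probability to a deterministic distribution.
\item[(ii)] If $b=1$, there is also an example with two rate functions, both at least $1$ everywhere, such that $\mu\ssN_T$ does not converge in law.
\item[(iii)] If $b<1$, there is an example such that $\mu\ssN_T$ does not converge in law. If $b>0$ it satisfies $\lambda(\|w\|>u)=O(u^{-b})$. \DDD
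\end{enumerate}
\end{thm}

The convergence in (\ref{e:init}) can be arbitrarily slow, so an error bound needs a closer link between the initial configuration and $\mu_0$. Let $\mu_0$ be any probability measure on $W\times[0,1]$ with Lebesgue second marginal. Take independent pairs $(w_i,z_i)$, independent of the Poisson measures, where the $i$-th pair has law $\mu_0$ conditioned on $W\times[\frac{i-1}N,\frac iN)$. Put $y_i=\frac{i-1}N$. We call this configuration a \emph{sample} of $\mu_0$. Samples satisfy (\ref{e:init}) almost surely, by the law of large numbers.

\begin{thm}\label{t:rate}
Let $\omega(r)=r$, and assume $\int L\,d\lambda<\infty$ and $\int\|w\|\,\lambda(dw)\le M<\infty$. Start the process from a sample of $\mu_0$, and put $\bar L=\frac1N\sum_iL(w_i)$. Then for every $N$ and every Borel function $g:W\to[0,1]$,
\[ \EE\bigl[\,e^{-T\bar L}R\ssN_g\,\bigr]\le\frac C{\sqrt N}, \]
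where $C$ depends only on $M$ and $T$.
\DDD\end{thm}

\begin{rem}
\begin{enumerate}
\item For constant rates $L=0$, so (\ref{e:init}) is the only hypothesis of Theorem~\ref{t:main}. In this case (\ref{e:fp}) gives the curves of \cite{HH}: for $0\le z\le1$ and $0\le s\le t$,
\[ \theta(-z,t)=1-\int_{W\times[z,1]}e^{-wt}\,d\mu_0,\qquad\theta(s,t)=1-\int_W e^{-w(t-s)}\,d\lambda . \]
The hypotheses of \cite{H19} imply ours with $\omega(r)=r$.
\item Since $\EE[\bar L]=\int L\,d\lambda$, Theorem~\ref{t:rate} shows that $\sqrt N R\ssN_g$ is tight. It has bounded mean if $L$ is bounded. The order is optimal: if all rates equal $1$, then $N\theta\ssN(0,T)$ is binomial with parameters $N$ and $1-e^{-T}$. For comparison, the estimate in \cite{H19} for the flow driven process has order $N^{-\delta}$ with $\delta<1/2$.
\item Theorem~\ref{t:rate} also applies to any deterministic configuration, which is the sample of the measure obtained by spreading particle $i$ uniformly over $[y_i,y_i+\frac1N)$.
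\item Theorem~\ref{t:sharp} shows that (\ref{e:crit}) is necessary for the class (\ref{e:tail}) as a whole. Less regularity may suffice in smaller classes. We do not decide this for rates that are both independent of time and bounded away from $0$. \DDD
\end{enumerate}
\end{rem}

\section{Proof of Theorem \ref{t:main}.}\label{s:main}

We first show, using only (\ref{e:init}), that every limit point solves (\ref{e:fp}). Conditions (\ref{e:crit}) and (\ref{e:tail}) are needed only for uniqueness. For a Borel function $g:W\to[0,1]$ put
\[ G\ssN_g(\gamma,t)=\frac1N\sum_ig(w_i)\chi_{\ell_i(t)>\gamma},\qquad G^\theta_g(\gamma,t)=\EE[\,g(w)\chi_{\ell^\theta(t)>\gamma}\,]. \]
Thus $\theta\ssN=G\ssN_1$, and (\ref{e:fp}) reads $\theta=G^\theta_1$. These functions are non-increasing in $\gamma$ and non-decreasing in $t$.

\subsection{Flow driven particles.}

The following observation applies to the label $\ell$ of a particle of the original process as well as to that of a flow driven particle.
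\begin{enumerate}
\item[($*$)] If $\chi_{\ell(t)>\gamma}\ne\chi_{\ell(t')>\gamma'}$, then either $\ell(0)$ lies between $\gamma$ and $\gamma'$, or the particle's Poisson measure has a point $(\xi,s)$ with $\xi\le\|w\|$ and with $s$ between $\gamma$ and $\gamma'$ or between $t$ and $t'$.
\end{enumerate}
Hence, with $\psi(x)=x+\int\min\{1,x\|w\|\}\,\lambda(dw)$,
\begin{equation}\label{e:equi}
\PP[\,\chi_{\ell^\theta(t)>\gamma}\ne\chi_{\ell^\theta(t')>\gamma'}\,]\le\psi(|\gamma-\gamma'|)+\psi(|t-t'|).
\end{equation}
Since $\psi(0+)=0$, each $G^\theta_g$ is continuous.

\begin{lem}\label{l:R}
If $\theta\in\Theta$ solves (\ref{e:fp}), then the second marginal of $\mu_t$ is the Lebesgue measure, and
\[ R\ssN_g\le\|G\ssN_g-G^\theta_g\|+2\|\theta\ssN-\theta\|+\frac1N . \]
\DDD\end{lem}
\begin{prf}
By (\ref{e:fp}), $1-\theta(\cdot,t)$ is the distribution function of $\ell^\theta(t)$. It is continuous, so $\theta(\ell^\theta(t),t)$ is uniformly distributed. The event $\{\theta(\ell^\theta(t),t)<\theta(\gamma,t)\}$ is contained in $\{\ell^\theta(t)>\gamma\}$, and both have probability $\theta(\gamma,t)$. Therefore
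\[ \int_{W\times[0,\theta(\gamma,t))}g\,d\mu_t=G^\theta_g(\gamma,t). \]
By (\ref{e:pos}), the same identity holds for $\theta\ssN$, $\mu\ssN_t$ and $G\ssN_g$. Since $\theta(-1,t)=1$ and $\theta(T,t)=0$, each $z\in[0,1]$ equals $\theta(\gamma,t)$ for some $\gamma$. At most $N\|\theta\ssN-\theta\|+1$ particles lie between $\theta(\gamma,t)$ and $\theta\ssN(\gamma,t)$, and the bound follows.
\end{prf}

For $a\ge0$, let $B^\theta(a)$ be the event that $\nu$ has a point $(\xi,t)$ with
\[ \bigl|\xi-w\bigl(\theta(\ell^\theta(t-),t),t\bigr)\bigr|\le a . \]
This region is predictable and has area at most $2aT$. The compensation formula for Poisson measures therefore gives
\begin{equation}\label{e:band}
\PP_{w,y}[B^\theta(a)]\le2aT .
\end{equation}
We use the event through the following pathwise statement.
\begin{enumerate}
\item[($**$)] Let a second particle use the same $\nu$. Suppose that its rate is within $a$ of the rate of the $\theta$-driven particle as long as the two have had the same jump times. Then, outside $B^\theta(a)$, they have the same jump times on $(0,T]$.
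\end{enumerate}
Indeed, at the first point $(\xi,t)$ that makes only one of them jump, $\xi$ lies between the two rates.

Put
\[ o_w(\eta)=\sup_t\sup_{|y-y'|\le\eta}|w(y,t)-w(y',t)|,\qquad\rho(\eta)=\int\min\{1,2To_w(\eta)\}\,\lambda(dw). \]
Then $o_w(\eta)$ is continuous in $w$, and $\rho(0+)=0$ by dominated convergence.

\begin{lem}\label{l:cont}
For $\theta,\theta'\in\Theta$ we have $\|G^\theta_g-G^{\theta'}_g\|\le\rho(\|\theta-\theta'\|)$. The function $(w,y)\mapsto\PP_{w,y}[\ell^\theta(t)>\gamma]$ is continuous at every point with $y\ne-\gamma$.
\DDD\end{lem}
\begin{prf}
Apply (\ref{e:band}) and ($**$). For the first claim take $a=o_w(\|\theta-\theta'\|)$. For the second, compare the $\theta$-driven particles with data $(w,y)$ and $(w',y')$, and take
\[ a=\|w-w'\|+o_w\bigl(\sup_s|\theta(-y,s)-\theta(-y',s)|\bigr). \]
This tends to $0$ as $(w',y')\to(w,y)$, and eventually $-y'$ is on the same side of $\gamma$ as $-y$.
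\end{prf}

\subsection{Limit points.}

\begin{prp}\label{p:lim}
Assume (\ref{e:init}), and let $g:W\to[0,1]$ be continuous. With probability $1$, every subsequence has a further subsequence along which $R\ssN_g\to0$ for some solution $\theta\in\Theta$ of (\ref{e:fp}). In particular, a solution exists.
\DDD\end{prp}
\begin{prf}
Fix a countable dense set $\Theta_0\subset\Theta$. Let $\ell^\theta_i$ and $B^\theta_i$ be defined from $(w_i,y_i,\nu_i)$; they are independent for different $i$. By Hoeffding's inequality and the Borel--Cantelli lemma, the difference between an average of $N$ independent $[0,1]$-valued variables and its mean tends to $0$ almost surely, whatever the dependence between different $N$. Hence the following hold simultaneously with probability $1$.
\begin{enumerate}
\item[(a)] For all $\theta\in\Theta_0$, $\frac1N\sum_ig(w_i)\chi_{\ell^\theta_i(t)>\gamma}\to G^\theta_g(\gamma,t)$ uniformly on $D$, and likewise with $1$ in place of $g$.
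\item[(b)] For all $\theta\in\Theta_0$ and rational $\eta>0$, the fraction of $i$ for which $B^\theta_i(o_{w_i}(\eta))$ occurs has upper limit at most $\rho(\eta)$.
\item[(c)] For all intervals $I$ with rational endpoints, the fraction of $i$ for which $\nu_i$ has a point in $[0,\|w_i\|]\times I$ has upper limit at most $\psi(|I|)$.
\end{enumerate}
In (a), the means converge at each point by (\ref{e:init}) and Lemma~\ref{l:cont}. Convergence on a sequence of finer and finer grids then gives uniform convergence, since the functions are monotone in each variable and the limit is continuous. In (b) and (c), the means are at most the $\mu\ssN_0$-integrals of the bounded continuous functions $\min\{1,2To_w(\eta)\}$ and $\min\{1,|I|\,\|w\|\}$.

Fix an outcome for which (a)--(c) hold. For $x>0$, there are finitely many rational intervals of length at most $3x$ such that each subinterval of $[-1,T]$ of length at most $x$ lies in one of them. So ($*$) and (c) give
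\[ \limsup_{N\to\infty}\ \sup_{|\gamma-\gamma'|\le x,\ |t-t'|\le x}|\theta\ssN(\gamma,t)-\theta\ssN(\gamma',t')|\le x+2\psi(3x). \]
By the Arzel\`a--Ascoli argument, each subsequence has a further subsequence along which $\theta\ssN$ converges uniformly to some $\theta\in\Theta$. We work along it.

Given a rational $\eta>0$, choose $\theta'\in\Theta_0$ with $\|\theta-\theta'\|<\eta$. For large $N$ we have $\|\theta\ssN-\theta'\|\le\eta$, and then (\ref{e:pos}) gives
\[ |Y_i(t-)-\theta'(\ell_i(t-),t)|\le\eta\quad\mbox{for all $i$ and $t$.} \]
By ($**$), $\ell_i=\ell_i^{\theta'}$ unless $B_i^{\theta'}(o_{w_i}(\eta))$ occurs. Now (a), (b) and Lemma~\ref{l:cont} yield
\[ \limsup\|G\ssN_g-G^\theta_g\|\le2\rho(\eta), \]
and the same with $1$ in place of $g$. Let $\eta\to0$. We obtain $\theta=\lim G\ssN_1=G^\theta_1$, so $\theta$ is a solution, and Lemma~\ref{l:R} shows that $R\ssN_g\to0$.
\end{prf}

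\subsection{Uniqueness.}

\begin{prp}\label{p:uniq}
Under (\ref{e:crit}) and (\ref{e:tail}), equation (\ref{e:fp}) has at most one solution in $\Theta$.
\DDD\end{prp}
\begin{prf}
Let $\theta,\theta'$ be solutions, and put $\delta=|\theta-\theta'|$. Construct $\ell=\ell^\theta$ and $\ell'=\ell^{\theta'}$ from the same $(w,y,\nu)$, and let $\tau$ be the first time at which they differ. Suppose that exactly one of $\ell(t)$, $\ell'(t)$ exceeds $\gamma$. Then $\tau\le t$, and also $\ell(\tau-)\le\gamma$, because labels never decrease. At time $\tau$ the measure $\nu$ has a point between the two rates, both evaluated at the label $\ell(\tau-)$. The compensation formula gives
\begin{equation}\label{e:two}
\delta(\gamma,t)\le\EE\int_0^tL(w)\,\omega\bigl(\delta(\ell(s),s)\bigr)\,\chi_{\ell(s)\le\gamma}\,ds .
\end{equation}

We reduce (\ref{e:two}) to an inequality in one variable. By (\ref{e:tail}) with $x=1$, $\EE[L(w)]\le K$. Since $y$ is uniformly distributed, the function
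\[ m(\gamma)=1+\gamma+\EE[L(w)\chi_{-y\le\gamma}],\qquad-1\le\gamma\le T, \]
is continuous and strictly increasing, with $m(-1)=0$.

For $x>0$ consider the interval $I=\{\gamma'\in[-1,\gamma]\mid m(\gamma)-m(\gamma')\le x\}$. Its length is at most $x$, and
\[ \EE[L(w)\chi_{-y\in I}]\le\min\{x,K\}\le Kx^b . \]
If $\ell(s)\in I$, then either $-y\in I$ or the particle jumps at a time in $I$. Given $(w,y)$, the latter has probability at most $\min\{1,x\|w\|\}$. With (\ref{e:tail}) we get
\begin{equation}\label{e:strip}
\EE[L(w)\chi_{\ell(s)\in I}]\le2Kx^b,\qquad0\le s\le T .
\end{equation}

For $\sigma\ge0$ put $H(\sigma)=\sup\{\delta(\gamma,t)\mid t+m(\gamma)\le\sigma\}$. This is bounded and non-decreasing. Fix $(\gamma,t)$ and let $\sigma=t+m(\gamma)$. Let $\pi$ be the image of the measure $L(w)\chi_{\ell(s)\le\gamma}\,d\PP\,ds$, $0\le s\le t$, under the map with values
\[ (t-s)+\bigl(m(\gamma)-m(\ell(s))\bigr)\in[0,\sigma]. \]
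Both summands are non-negative, so (\ref{e:strip}) gives $\pi([0,x])\le2Kx^{1+b}$. The function $x\mapsto\omega(H(\sigma-x))$ is non-increasing, and thus (\ref{e:two}) implies
\[ \delta(\gamma,t)\le\int_{[0,\sigma]}\omega(H(\sigma-x))\,\pi(dx)\le U(\sigma), \]
where
\[ U(\sigma)=4K\int_0^\sigma(\sigma-s)^b\,\omega(H(s))\,ds . \]
The function $U$ is non-decreasing, so $H\le U$. It is also locally Lipschitz, and $U(0)=0$.

If $b>0$, then for any $h>0$, splitting the integral at $x=h$ gives
\[ U'(\sigma)=4Kb\int_0^\sigma x^{b-1}\omega(H(\sigma-x))\,dx\le4Kh^b\,\omega(U(\sigma))+\frac{U(\sigma)}h . \]
If $b=0$, then $U'=4K\omega(H)$ almost everywhere, and the same upper bound holds. Where $U>0$ we choose $h=(U/\omega(U))^{1/(1+b)}$, and find
\[ U'\le(4K+1)\bigl(U^b\omega(U)\bigr)^{1/(1+b)}\quad\mbox{almost everywhere.} \]
If $U(\sigma)>0$ for some $\sigma$, it follows that
\[ \int_\epsilon^{U(\sigma)}\frac{dr}{(r^b\omega(r))^{1/(1+b)}}\le(4K+1)\sigma\quad\mbox{for all }\epsilon\in(0,U(\sigma)), \]
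which contradicts (\ref{e:crit}). Hence $U=0$ and $\theta=\theta'$.
\end{prf}

Propositions \ref{p:lim} and \ref{p:uniq} prove all of Theorem~\ref{t:main} except (\ref{e:conv}). The first marginals of $\mu\ssN_t$ and $\mu_t$ do not depend on $t$, and they form a tight family by (\ref{e:init}). For a compact set $W'\subset W$, the function $f$ is the uniform limit on $W'\times[0,1)$ of the uniformly bounded functions
\[ \sum_{j=0}^{n-1}f(w,j/n)\,\chi_{j/n\le y<(j+1)/n}. \]
Each of these satisfies (\ref{e:conv}), because $R\ssN_g\to0$ for every continuous $g$. Therefore so does $f$. \QED

\begin{trivlist}\item[\emph{Remark.}]
Propagation of chaos follows as well. Suppose that, for a fixed $i$, $\nu_i$ does not depend on $N$ and $(w_i,y_i)\to(w,y)$. Construct $\ell^\theta$ from $(w,y,\nu_i)$. By (\ref{e:band}), almost surely $B^\theta(a)$ fails for some $a>0$. By (\ref{e:pos}) and ($**$), particle $i$ then has the same jump times as $\ell^\theta$ for large $N$, and $Y_i(t)\to\theta(\ell^\theta(t),t)$ uniformly in $t$. The limits for different $i$ are independent. \DDD
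\end{trivlist}

\section{Proof of Theorem \ref{t:sharp}.}\label{s:sharp}

Put $r_k=2^{-k}$ and $\Lambda_k=\omega(r_k)/r_k$. By concavity $\omega(r)/r$ is non-increasing in $r$. Thus $\Lambda_k$ is non-decreasing, and finiteness of the integral in (\ref{e:crit}) implies
\begin{equation}\label{e:sum}
\sum_k\Lambda_k^{-1/(1+b)}<\infty .
\end{equation}
Each example is a chain of blocks of particles. The $k$-th block stays quiet if it is where it is expected to be. If it is displaced by $4r_k$, its jumps displace the next block by $8r_k=4r_{k-1}$. By (\ref{e:sum}), infinitely many doublings fit into a finite time.

Let $\zeta:\mathbb R\to[0,1]$ vanish outside $(2,15)$, equal $1$ on $[3,14]$, and be linear on $[2,3]$ and on $[14,15]$. For positive integers $n_k$ to be chosen, put
\[ F_k(y)=\omega(r_k)\sum_{j=0}^{n_k-1}\zeta\Bigl(\frac y{r_k}-16j\Bigr),\qquad S_k=\bigcup_{j=0}^{n_k-1}[16jr_k,(16j+1)r_k), \]
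and $\beta_k=16n_kr_k$. Then $F_k$ is supported in $[2r_k,\beta_k-r_k]$, and for $y\in S_k$,
\begin{equation}\label{e:comb}
F_k(y+d)=\begin{cases}0,&|d|\le r_k,\\ \omega(r_k),&3r_k\le d\le13r_k.\end{cases}
\end{equation}
Concavity gives $\omega(r)\min\{1,x/r\}\le\omega(x)$, so each summand of $F_k$ has modulus $\omega$. A sum of non-negative functions with disjoint supports is their supremum, and a supremum preserves a common modulus. Hence $F_k$ has modulus $\omega$.

\subsection{Case $b=1$, time independent rates.}\label{s:i}

Put $h_k=\Lambda_k^{-1/2}$ and $n_k=\lceil h_k/r_k\rceil$. We have $\sum h_k<\infty$ and $h_k/r_k=(r_k\omega(r_k))^{-1/2}\to\infty$. So we can fix $k_0$ such that $n_k\ge32$ for $k\ge k_0$ and $\sum_{k\ge k_0}\beta_k\le1/4$. Note that
\begin{equation}\label{e:time}
\frac1{n_k\,\omega(r_k)}\le h_k .
\end{equation}
Put $a_{k_0}=1/4$, $a_{k+1}=a_k+\beta_k$, $c=\omega(1/4)$, and
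\[ \phi(y)=\sum_{k\ge k_0}F_k(y-a_k)+c\min\{1,(4y-2)_+\},\qquad S=\bigcup_{k\ge k_0}(a_k+S_k). \]
As above, $\phi$ has modulus $\omega$ on $\mathbb R$. It vanishes on $S$ and equals $c$ on $[3/4,1]$.

Let $w_i=\phi$ if $y_i\in S$ or if $i$ is one of the last eight particles of the initial queue. Let $w_i=0$ otherwise. The boundary of $S$ is countable, so (\ref{e:init}) holds, and (\ref{e:tail}) with $b=1$ is clear. Since the rates do not depend on time, we may run the process on $[0,\infty)$.

Fix $t>0$ and let $N$ be large. Each of the last eight particles has rate $c$ until its first jump, and initially all others have rate $0$. Therefore
\begin{equation}\label{e:off}
\PP[\mbox{no jump up to time }t]=e^{-8ct}.
\end{equation}
The time $\tau_*$ by which all eight have jumped satisfies $\PP[\tau_*\le t/2]=p$, where $p=(1-e^{-ct/2})^8$.

Let $J_k(s)$ be the number of particles with $y_i\ge a_k$ that have jumped by time $s$, and put
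\[ \tau_k=\inf\{s\mid J_k(s)\ge8Nr_k\}. \]
Define $n$ by $1\le Nr_n<2$. Then $8Nr_{n+1}<8$, so $\tau_{n+1}\le\tau_*$.

Let $k_0\le k\le n$ and $\tau_{k+1}\le s<\tau_k$. A particle that started in $a_k+S_k$ and has not jumped has been displaced by at least $J_{k+1}(s)/N\ge4r_k$ and at most $J_k(s)/N<8r_k$. By (\ref{e:comb}) its rate is $\omega(r_k)$. The number of such particles is at least
\[ n_k\lfloor Nr_k\rfloor-8Nr_k\ge\tfrac14n_kNr_k . \]
Thus $J_k$ has intensity at least $\frac14n_kNr_k\omega(r_k)$ between $\tau_{k+1}$ and $\tau_k$. It makes at most $9Nr_k$ steps up to time $\tau_k$. The compensation formula and (\ref{e:time}) show, by downward induction on $k$, that $\tau_k$ is finite and
\[ \EE[(\tau_k-\tau_{k+1})_+]\le36h_k . \]
Fix $k\ge k_0$ with $36\sum_{j\ge k}h_j\le pt/4$. By Markov's inequality, for all large $N$,
\begin{equation}\label{e:on}
\PP[\tau_k\le t]\ge p-\PP[\tau_k-\tau_{n+1}>t/2]\ge p/2 .
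\end{equation}

Take $f(w,y)=\min\{1,\|w\|\}\,(8r_k-y)_+$. On the event in (\ref{e:off}), all particles in $[0,8r_k)\subset[0,1/4)$ at time $t$ have $w_i=0$, so $\int f\,d\mu\ssN_t=0$. On the event in (\ref{e:on}), they have all jumped and thus have $w_i=\phi$, so $\int f\,d\mu\ssN_t$ exceeds a positive constant independent of $N$. Both probabilities are bounded away from $0$, which proves (i). \QED

\subsection{Case $b=1$, positive rates.}

Here and in the next case we use the following diagonal argument. Suppose that for each large $n$ we have two sequences of initial configurations, marked $-$ and $+$, with limits $\mu_0^{n,\pm}$, and that $\mu_0^{n,\pm}\to\mu_0$ as $n\to\infty$. Suppose that there are a functional $\Psi$ and constants $c_+<c_-$, independent of $n$, with the following property: with probability tending to $1$ as $N\to\infty$, $\Psi(\mu\ssN_T)\ge c_-$ in the $-$ system and $\Psi(\mu\ssN_T)\le c_+$ in the $+$ system. Let $n=n(N)$ tend to infinity slowly enough, and choose the sign by the parity of $N$. Then (\ref{e:init}) holds, and $\Psi(\mu\ssN_T)$ does not converge in law.

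Keep the notation of Section~\ref{s:i}, and put
\[ w^0(y,t)=1,\qquad w^1(y,t)=1+\phi\bigl(1-(1-y)e^t\bigr). \]
By concavity $L(w^1)\le e^T$. Let $A\subset[1/4,1]$ be a finite union of intervals of total length $|A|\le1/4$. Give the rate $w^1$ to the particles starting in $A$, and $w^0$ to the others. For any solution $\theta$ of the corresponding equation (\ref{e:fp}), put
\[ d(z,t)=1-z-e^t\bigl(1-\theta(-z,t)\bigr),\qquad0\le z\le1 . \]
Now $1-\theta(-z,t)$ is the probability of starting in $[z,1]$ and not jumping up to time $t$. Hence
\begin{equation}\label{e:d}
d(z,t)=\int_{A\cap[z,1]}\Bigl(1-\exp\Bigl(-\int_0^t\phi(y+d(y,s))\,ds\Bigr)\Bigr)\,dy .
\end{equation}
In particular $0\le d\le|A|$, and $d$ is non-decreasing in $t$, non-increasing in $z$, and independent of $z$ on $[0,1/4]$. For $z=1/4-d(0,T)$ we have $\theta(-z,T)=1-\frac34e^{-T}$. The particles of rate $w^1$ behind this position are those that have not jumped. So, with $\Psi(\mu)=\mu(\{w^1\}\times[1-\frac34e^{-T},1])$,
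\begin{equation}\label{e:Psi}
\Psi(\mu_T)=e^{-T}\bigl(|A|-d(0,T)\bigr).
\end{equation}

For the $-$ system take $A=A_n=\bigcup_{k=k_0}^n(a_k+S_k)$. By (\ref{e:comb}), the right-hand side of (\ref{e:d}) vanishes as long as $d(0,t)\le r_n$. By continuity, $d=0$.

For the $+$ system take $A=A_n\cup[1-\sqrt{r_n},1]$ with $n$ large. Then $d(a_{n+1},t)=\sqrt{r_n}(1-e^{-ct})$, which reaches $4r_n$ at a time of order $\sqrt{r_n}$. Let $k_0\le k\le n$. While $d(a_{k+1},t)\ge4r_k$ and $d(a_k,t)\le8r_k$, (\ref{e:comb}) and (\ref{e:d}) give
\[ \frac{\partial d}{\partial t}(a_k,t)\ge\omega(r_k)(n_kr_k-8r_k). \]
By (\ref{e:time}) and $n_k\ge32$, $d(a_k,\cdot)$ therefore reaches $8r_k=4r_{k-1}$ within a further time $11h_k$. Fix $k\ge k_0$ with $11\sum_{j\ge k}h_j<T$. For all large $n$, every solution satisfies $d(0,T)\ge8r_k$.

In both systems the symmetric difference of $A$ and $S$ has length tending to $0$ as $n\to\infty$. By Proposition~\ref{p:lim} and (\ref{e:Psi}), the diagonal argument applies. Among measures carried by $\{w^0,w^1\}\times[0,1]$, $\Psi$ is continuous at those with Lebesgue second marginal. Hence $\mu\ssN_T$ does not converge in law, which proves (ii). \QED

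\subsection{Case $b<1$.}

Now the blocks may be too long to fit side by side in the initial queue. Instead we assemble each block at the top shortly before it is needed, and we reuse the particles.

\medskip\noindent\emph{Parameters.}
If $b>0$, put $m_k=\Lambda_k^{-b/(1+b)}$. If $b=0$, use (\ref{e:sum}) to choose $m_k\downarrow0$ with $\sum(m_k\Lambda_k)^{-1}<\infty$. Put
\[ h_k=\frac{2^{11}}{m_k\Lambda_k},\qquad n_k=\Bigl\lfloor\frac{m_k}{32r_k}\Bigr\rfloor . \]
Then $\sum h_k<\infty$ and $m_k/r_k=2^{11}/(h_k\omega(r_k))\to\infty$. Fix $k_0$ such that $6m_{k_0}\le1$, $2\sum_{k\ge k_0}h_k\le T$, and $n_k\ge16$ for $k\ge k_0$. For these $k$,
\begin{equation}\label{e:par}
n_kh_k\omega(r_k)\ge32,\qquad\omega(r_k)\le4/h_k .
\end{equation}
Place time intervals $I_k$ $(k\ge k_0)$ and $I'_k$ $(k>k_0)$, each of length $h_k$, end to end in $(0,T]$ in the order
\[ \dots,\ I_k,\ I'_{k+1},\ I_{k-1},\ I'_k,\ \dots,\ I_{k_0},\ I'_{k_0+1}. \]

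\medskip\noindent\emph{Rates.}
A \emph{type} consists of a level $\kappa\ge k_0-1$, a colour in $\mathbb Z/3\mathbb Z$, and one of two roles, \emph{sensor} or \emph{spacer}. Choose these independently, with colour and role uniform and $\PP[\kappa\ge k]=6m_k$ for $k\ge k_0$. \emph{Group $k$} consists of the types with $\kappa\ge k$ and colour $k\bmod3$. Its sensors have mass $m_k$, and so do its spacers. Any three consecutive groups are disjoint.

A \emph{tent} on an interval is a function that vanishes at both ends and is linear on each half. All rates not specified below are $0$.
\begin{itemize}
\item Divide $I_k$ into $2n_k$ equal slots, numbered backward in time. For $1\le j\le n_k$, the sensors of group $k$ have in slot $2j-1$ a position independent rate, namely the tent with integral
\begin{equation}\label{e:slot}
\log\frac{m_k-(j-1)q}{m_k-jq},
\end{equation}
where $q=r_k$. The spacers of group $k$ have such a rate in slot $2j$, with $q=15r_k$.
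\item In $I'_k$, the sensors of group $k$ have the rate $\alpha_k(t)F_k(y-\beta_{k-1})$. Here $\alpha_k$ is the tent on $I'_k$ with $\omega(r_k)\int\alpha_k\,dt=-\log(1-8/n_k)$.
\end{itemize}
Since $n_kq\le m_k/2$, the quantity (\ref{e:slot}) is at most $2q/m_k\le1/n_k$. So the tents in $I_k$ have height at most $4/h_k$. Since $-\log(1-8/n_k)\le16/n_k$, (\ref{e:par}) gives $\alpha_k\le1$. A type belongs to finitely many groups, so its rate $w$ is in $W$, and $L(w)\le1$.

Let $\lambda$ be the law of $w$, and let $\mu_0=\lambda\otimes dy$. For $b=0$, (\ref{e:tail}) is clear. For $b>0$, the sequence $h_k=2^{11}m_k^{1/b}$ is non-increasing, and $\|w\|\le4/h_\kappa$. If $k\ge k_0$ is the least index with $4/h_k>u$, then
\[ \lambda(\|w\|>u)\le6m_k=6(2^{-11}h_k)^b\le6u^{-b}. \]
So (\ref{e:tail}) holds in this case too.

For $n>k_0$, define the $-$ system by setting all rates to $0$ on $I_k$ and $I'_k$ for $k>n$. In the $+$ system, in addition, replace $F_n(y-\beta_{n-1})$ by $F_n(y-\beta_{n-1}+4r_n)$. Only types of total mass $6m_n$ are changed, so the resulting measures $\mu_0^{n,\pm}$ converge to $\mu_0$. After merging the levels $\kappa\ge n$ there are finitely many types. Choose configurations in which these have asymptotically the prescribed frequencies and are evenly spread.

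\medskip\noindent\emph{Evolution.}
Fix $n$ and let $N\to\infty$. The statements below hold with probability tending to $1$, and $o(1)$ denotes quantities that tend to $0$ in probability, uniformly over the particles.

For $k_0\le k\le n$, call the particles that jump during $I_k$ \emph{block $k$}. These jumps are independent. The integrals (\ref{e:slot}) telescope, so the fraction of all particles whose last jump in $I_k$ falls in a given slot is
\[ m_k\cdot\frac{m_k-(j-1)q}{m_k}\cdot\frac q{m_k-(j-1)q}+o(1)=q+o(1). \]
Consequently, at the end of $I_k$, block $k$ fills the top segment of length $\beta_k+o(1)$. Its sensors lie within $o(1)$ of $S_k$, and they form a fraction $n_kr_k+o(1)$ of all particles.

Let $e_k$ be the fraction of particles that jump during $I'_{k+1}$; in particular $e_n=0$. Put $\tilde e_k=e_k$, except that $\tilde e_n=4r_n$ in the $+$ system. Let $k_0<k\le n$. Between $I_k$ and $I'_k$, only members of groups $k+1$ and $k-1$ jump. The three groups are disjoint, so block $k$ is translated rigidly by $e_k+\beta_{k-1}+o(1)$.

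The sensors of group $k$ outside the block are behind it, hence beyond the support of their rate, and they do not jump during $I'_k$. A sensor in the block has, until its first jump in $I'_k$, the rate
\[ \alpha_k(t)\,F_k\bigl(y+\tilde e_k+d+o(1)\bigr)\quad\mbox{for some }y\in S_k . \]
Here $d$ is its displacement since the beginning of $I'_k$, so $0\le d\le e_{k-1}$.

If $\tilde e_k=0$, then by (\ref{e:comb}) there is no first jump in $I'_k$, and $e_{k-1}=0$.

Suppose instead that $\tilde e_k=4r_k+o(1)$. Call a sensor of the block \emph{marked} if its Poisson measure has a point $(\xi,t)$ with $t\in I'_k$ and $\xi<\alpha_k(t)\omega(r_k)$. The marks are independent of each other and of the past, and each has probability $8/n_k$. So the marked sensors form a fraction $8r_k+o(1)$ of all particles. Only marked sensors can jump, so $d\le8r_k+o(1)$. By (\ref{e:comb}), the rate above then equals $\alpha_k(t)\omega(r_k)$ throughout, and every marked sensor does jump. Thus $e_{k-1}=4r_{k-1}+o(1)$.

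By induction, $e_{k_0}=0$ in the $-$ system and $e_{k_0}=4r_{k_0}+o(1)$ in the $+$ system. Nothing moves after $I'_{k_0+1}$. At time $T$, the segment $[0,r_{k_0}]$ is therefore occupied by group $k_0$ in the $-$ system and by group $k_0+1$ in the $+$ system. Take $\Psi(\mu)=\int f\,d\mu$ with
\[ f(w,y)=\min\Bigl\{1,\int_{I_{k_0}}w(0,t)\,dt\Bigr\}\,(r_{k_0}-y)_+ . \]
The first factor vanishes on group $k_0+1$. On group $k_0$ it is at least a positive constant independent of $n$. The diagonal argument now proves (iii). \QED

\section{Proof of Theorem \ref{t:rate}.}\label{s:rate}

Let $\theta$ be the solution of (\ref{e:fp}) given by Theorem~\ref{t:main} with $b=0$. Let $\bar\ell_i$ be the $\theta$-driven label constructed from $(w_i,z_i,\nu_i)$, and put
\[ \bar G_g(\gamma,t)=\frac1N\sum_ig(w_i)\chi_{\bar\ell_i(t)>\gamma},\qquad\epsilon_g=\|\bar G_g-G^\theta_g\| . \]
The summands are independent. The average of the laws of the $(w_i,z_i)$ is $\mu_0$, so $\EE[\bar G_g]=G^\theta_g$. Below, $C$ denotes constants depending only on $M$ and $T$.

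\begin{lem}\label{l:chain}
$\EE[\epsilon_g]\le C/\sqrt N$.
\DDD\end{lem}
\begin{prf}
We use a standard consequence of Bernstein's inequality \cite[Lemmas 2.2.9 and 2.2.10]{VW}. Suppose that each of $X_1,\dots,X_n$ is an average of $N$ independent centred variables, bounded by $2$, whose average variance is at most $v$. Then, with an absolute constant $C_0$,
\begin{equation}\label{e:bern}
\EE[\max_j|X_j|]\le C_0\Bigl(\sqrt{\frac{v\log2n}N}+\frac{\log2n}N\Bigr).
\end{equation}

Put $X=\bar G_g-G^\theta_g$. Let $D_j$ be the grid that divides each side of $D$ into $2^j$ equal parts, and define $J$ by $\sqrt N\le2^J<2\sqrt N$. We have $\psi(x)\le(1+M)x$. Monotonicity and (\ref{e:equi}) therefore give
\[ \epsilon_g\le\max_{D_J}|X|+C2^{-J}. \]
For $j\ge1$, link each point of $D_j$ to a nearest point of $D_{j-1}$. There are at most $4^{j+1}$ links. By (\ref{e:equi}), the increments of $X$ along them satisfy the hypothesis of (\ref{e:bern}) with $v=C2^{-j}$. The four values of $X$ on $D_0$ satisfy it with $v=1$. Summing over $j$, we obtain
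\[ \EE[\max_{D_J}|X|]\le C\sum_{j=0}^J\Bigl(\sqrt{\frac{(j+1)2^{-j}}N}+\frac{j+1}N\Bigr)\le\frac C{\sqrt N}. \]
\end{prf}

Call $i$ \emph{coupled} at time $t$ if $\ell_i$ and $\bar\ell_i$ have the same jump times in $(0,t]$. Let $Q(t)$ be the fraction of particles that are not coupled. The two labels of a coupled particle are either equal, or are $-y_i$ and $-z_i$. A given $\gamma$ separates $-y_i$ from $-z_i$ for at most one $i$. Hence
\begin{equation}\label{e:Q}
|G\ssN_g(\gamma,t)-G^\theta_g(\gamma,t)|\le Q(t)+\epsilon_g+\frac1N ,
\end{equation}
and the same holds with $1$ in place of $g$.

By (\ref{e:fp}), $\theta(\cdot,t)$ is $1$-Lipschitz on $[-1,0]$, since a non-positive label is an initial label. With (\ref{e:pos}) and (\ref{e:Q}), this shows that every coupled particle satisfies
\[ |Y_i(t)-\theta(\bar\ell_i(t),t)|\le Q(t)+\epsilon_1+\frac2N . \]
A coupled particle becomes uncoupled with intensity equal to the absolute difference of its two rates. Writing $\EE'$ for expectation given all the $(w_i,z_i)$, we obtain
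\[ \EE'[Q(t)]\le\bar L\int_0^t\Bigl(\EE'[Q(s)]+\EE'[\epsilon_1]+\frac2N\Bigr)\,ds . \]
Gronwall's inequality gives $e^{-T\bar L}\,\EE'[Q(T)]\le\EE'[\epsilon_1]+2/N$. By Lemma~\ref{l:R} and (\ref{e:Q}),
\[ R\ssN_g\le3Q(T)+\epsilon_g+2\epsilon_1+\frac4N . \]
Multiplying by $e^{-T\bar L}$, taking expectations, and applying Lemma~\ref{l:chain} to $g$ and to $1$ proves Theorem~\ref{t:rate}. \QED

\end{document}
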